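\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\gev{{\rm \,GeV}}
\def\mpl{M_{\rm Pl}}
\def\Tmax{T_{\rm max}}
\def\Treh{T_{\rm reh}}
\def\Nreh{N_{\rm reh}}
\def\Rreh{R_{\rm reh}}
\def\rhoreh{\rho_{\rm reh}}
\def\nG{n_{\tilde G}}
\def\YG{Y_{\tilde G}}

\begin{document}
\title{\bf Optimal bounds on gravitino production for arbitrary
reheating and implications for leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The thermal gravitino abundance has been calculated for an inflaton with a
constant decay width and for various power law models of reheating. The
actual law by which the inflaton transfers its energy is unknown. In this
article we bound the abundance over all such laws, keeping the back reaction
of the radiation exactly. Let $F$ be the ratio of the abundance to that for
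a sudden decay with the same final entropy. For a pressureless inflaton we
show that $F\le1$ however large the maximum temperature $\Tmax$ is, and we
obtain the optimal lower bound on $F$ as a function of $\Tmax/\Treh$. It is
$0.45$ at $\Tmax/\Treh=10^3$ and falls only as
$[\ln(\Tmax/\Treh)]^{-1/2}$. For an equation of state $w>0$ we find the
optimal bound $F>\frac32[9w/(1+6w)]^{(1+6w)/(2-6w)}$, independent of
$\Tmax$ and of the scale of inflation. For a pressureless inflaton it
follows that standard thermal leptogenesis entails a gravitino to entropy
ratio above $2\times10^{-14}$, whatever the decay law.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Gravitinos created in the thermal plasma after inflation can disturb
nucleosynthesis or exceed the observed dark matter density. If the inflaton
decays suddenly, their abundance is proportional to the reheat temperature
$\Treh$, which is therefore bounded from above~\cite{KL,EKN,KKMT}. Thermal
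leptogenesis needs a high temperature~\cite{DI,GNRRS,BDP}, and the two
requirements are often in conflict.

A gradual decay takes the plasma through a maximum temperature $\Tmax$ that
can far exceed $\Treh$~\cite{KT,CKR}. Rangarajan and Sahu~\cite{RS} asked
how this affects the gravitino abundance. They took a pressureless inflaton
with a constant width and joined an inflaton dominated era to a radiation
dominated one. They found that $\Tmax$ drops out and that the first era
multiplies the usual estimate by $4/3$. The same model has been integrated
numerically through the transition~\cite{GRT,KKM,RyS}, and Ellis
{\it et al.}~\cite{EGNOP} have given an approximation that agrees with the
numerical solution to about $2\%$.

The width need not be constant, however. It can depend on the inflaton
amplitude or on the temperature~\cite{GKMO,CGH}, and the energy may be
shared among many species with different lifetimes~\cite{stasis}. Thermal
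production of weakly coupled particles has accordingly been studied for a
general equation of state, with a width or a temperature that varies as a
power of the scale factor~\cite{BEMU,BBXZ,BDL,Deka}. Gravitino production
with an additional decaying fluid has been treated numerically in
Ref.~\cite{GS}. Each of these calculations covers a family of histories
with a few parameters. They leave open how large or small the abundance
can be when the history is unrestricted.

Here we allow the energy transfer to be an arbitrary function of time. We
write the final abundance as $\YG=F\,Y_0(\Treh)$, where $Y_0$ and $\Treh$
refer to the sudden decay that leads from the same initial state to the
same final entropy. For an inflaton with equation of state $w$ we find
\begin{align}
F_*(\Tmax/\Treh)&\le F\le 1 && (w=0),\label{main0}\\
F&>\frac32\left(\frac{9w}{1+6w}\right)^{\frac{1+6w}{2-6w}} && (0<w\le1),
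\label{mainw}
\end{align}
with $F_*$ given in closed form by Eqs.~(\ref{theta}) and (\ref{Fstar}).
The case $w=1/3$ is understood as a limit. We also find the exact minimum
of $F$ for a given duration of reheating, and we construct histories that
attain or approach each of these bounds. To our knowledge the bounds are
new. For $w=0$ they show that no decay law can make the abundance grow or
fall as a power of $\Tmax/\Treh$. We then use them to constrain
leptogenesis.

As in Ref.~\cite{RS}, we assume a homogeneous Universe in which the decay
products thermalise promptly. Gravitinos from preheating or from direct
inflaton decay are not included. They would add to the abundance and so
leave the lower bounds intact.

\section{Production of gravitinos}
Let inflation end at a time $t_I$, with scale factor $R_I$ and energy
density $\rho_I$. Thereafter the inflaton and radiation energy densities
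obey
\be
\dot\rho_\phi+3(1+w)H\rho_\phi=-Q\,,\qquad
\dot\rho_r+4H\rho_r=Q\,,\qquad
3M^2H^2=\rho\equiv\rho_\phi+\rho_r\,,
\label{background}
\ee
where $M=\mpl/\sqrt{8\pi}=2.435\times10^{18}\gev$ and $w$ is a constant
with $0\le w\le1$. The transfer rate $Q(t)\ge0$ is arbitrary, subject to
$\rho_\phi\ge0$. It may contain bursts, that is, delta functions across
which $\rho$ is continuous. Radiation already present at $t_I$ is counted
as an initial burst. The density $\rho_\phi$ may also be a sum over any
number of species with the same $w$.

The plasma has $\rho_r=(\pi^2/30)g_*T^4$ and entropy density
$s=4\rho_r/3T$, with $g_*=228.75$. The Boltzmann equation for gravitinos is
\be
\frac{d\nG}{dt}+3H\nG=\frac{\alpha}{M^2}
\left(\frac{\zeta(3)}{\pi^2}\right)^2T^6\,,\qquad \nG(t_I)=0\,,
\label{boltzmann}
\ee
where $\alpha/M^2$ is the thermally averaged production cross
section~\cite{BBB,RyS,EGS,BGJ}. Following Ref.~\cite{RS} we treat $g_*$
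and $\alpha$ as constants and ignore gravitino decay and inverse
scattering during production. The running of $\alpha$ is discussed in
Sec.~\ref{discussion}. We make no further approximation in this section.

\subsection{The abundance for an arbitrary decay law}
Let $N=\ln(R/R_I)$ and $\Omega=\rho_r/\rho$, and write $\beta=1-3w$.
Eqs.~(\ref{background}) give
\be
\frac{d\ln(\rho R^4)}{dN}=\beta(1-\Omega)\,,\qquad
\frac{Q}{H\rho}=\frac{d\Omega}{dN}+\beta\,\Omega(1-\Omega)\,.
\label{flow}
\ee
We introduce
\be
\sigma(N)=\int_0^N\Omega\,dN'\,,\qquad
\nu(N)=\int_N^\infty(1-\Omega)\,dN'\,,\qquad \Nreh=\nu(0)\,.
\ee
Thus $\sigma$ counts the past e-folds weighted by the radiation fraction,
and $\nu$ counts the future e-folds weighted by the inflaton fraction. We
require that reheating ends, in the sense that $\Nreh$ is finite, and
define
\be
\Rreh=R_I\,e^{\Nreh}\,,\qquad
\rhoreh=\frac{\pi^2}{30}g_*\Treh^4=\rho_I\,e^{-3(1+w)\Nreh}\,.
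\label{Treh}
\ee
The first of Eqs.~(\ref{flow}) integrates to
$\rho R^4=\rhoreh\Rreh^4e^{-\beta\nu}$. Since $N-\Nreh=\sigma-\nu$, we
have
\be
\rho R^3=\rhoreh\Rreh^3\,e^{3w\nu-\sigma}\,,\qquad
\rho=\rhoreh\,e^{3(1+w)\nu-4\sigma}\,.
\label{rho}
\ee
At late times $\rho R^4$ tends to a constant and $\rho_rR^4$ does not
decrease. So $\Omega$ has a limit, which must be 1 because $\Nreh$ is
finite. The final comoving entropy is then
\be
S_f=\frac{4\rhoreh\Rreh^3}{3\Treh}\,.
\label{Sf}
\ee

This is also the entropy produced by a sudden decay at $R=\Rreh$, which
heats the Universe to $\Treh$. For $w\ne1/3$ no other sudden decay gives
the same entropy, and for $w=0$ one has simply
$\Treh=4\rho_IR_I^3/3S_f$. The quantity $e^{-\beta\Nreh/4}$ is the
parameter $R_{\rm rad}$ of Martin and Ringeval~\cite{MR}, through which
reheating enters the predictions for the microwave background. For
$w=1/3$ the final entropy does not depend on the history, and
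Eq.~(\ref{Treh}) extends the definition by continuity. The customary
conditions $Q=H\rho_\phi$ and $\rho_r=\rho_\phi$ are unsuitable here,
since a general history can satisfy them many times.

In Eq.~(\ref{boltzmann}) we have $T^6\propto(\Omega\rho)^{3/2}$ and
$H\propto\rho^{1/2}$. Hence $d(\nG R^3)/dN$ is a constant times
$\Omega^{3/2}\rho R^3$. Integrating with Eq.~(\ref{rho}) and dividing by
$S_f$, we obtain the final value of $\YG=\nG/s$ as
\be
\YG=F\,Y_0(\Treh)\,,\qquad
F=\int_0^\infty\Omega^{3/2}\,e^{3w\nu-\sigma}\,dN\,,
\label{F}
\ee
where
\be
Y_0(\Treh)=\left(\frac{90}{\pi^2g_*}\right)^{1/2}\frac{45}{2\pi^2g_*}
\left(\frac{\zeta(3)}{\pi^2}\right)^2\frac{\alpha\Treh}{M}
\simeq1.21\times10^{-14}\,\alpha\,\frac{\Treh}{10^9\gev}
\label{Y0}
\ee
is the standard result for a sudden decay.

Now $\Omega\,dN=d\sigma$, and $\sigma$ runs from 0 to $\infty$. Therefore
\be
F=\int_0^\infty\sqrt\Omega\;e^{3w\nu}\,e^{-\sigma}d\sigma
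\;\le\;e^{3w\Nreh}\,.
\label{upper}
\ee
For $w=0$ this is the upper bound in Eq.~(\ref{main0}). Equality then
requires that $\Omega$ take only the values 0 and 1, which is a sudden
decay.

For $0<w\le1/3$ the bound (\ref{upper}) is also optimal. Let an initial
burst leave a small fraction $\delta$ of the energy in the inflaton, and
then set $Q=0$. By Eq.~(\ref{flow}) the fraction $1-\Omega$ does not
decrease, so its integral eventually reaches any prescribed $\Nreh$. At
that moment let the remaining inflatons decay. As $\delta\to0$ we have
$\Omega\to1$ and $\nu\to\Nreh$ on every finite interval of $N$, and so
$F\to e^{3w\Nreh}$.

\subsection{The least abundance for a given duration of reheating}
Eq.~(\ref{upper}) shows that gravitino production is reduced by keeping
$\Omega$ small. But a small $\Omega$ quickly uses up the available
$\Nreh$. We find the best compromise by the Hamilton--Jacobi method of the
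calculus of variations, writing the integrand of Eq.~(\ref{F}) as a total
derivative plus a non-negative remainder.

Define $q(\nu)$, with $0<q\le1$, by
\be
\nu=\int_q^1\frac{3(1-x^2)}{x\,(\beta x^2+9w)}\,dx\,.
\label{qdef}
\ee
The integrand is positive because $\beta x^2+9w=x^2+3w(3-x^2)$, and the
integral diverges as $q\to0$. So $q(\nu)$ is defined for all $\nu\ge0$ and
decreases from 1 to 0. With $\kappa=(1-3w)/(1+6w)$, the integral gives
\begin{align}
\nu&=\tfrac32\,(q^{-2}-1)+3\ln q && (w=0),\label{q0}\\
e^{3w\nu}&=q^{-1}\left[1-\kappa(1-q^2)\right]^{1/(2\kappa)} && (w>0).
\label{qw}
\end{align}
At $\kappa=0$ the last factor is to be read as $e^{-(1-q^2)/2}$.

Let $f(q)=(3q-q^3)/2$. From Eq.~(\ref{qdef}),
$df/d\nu=-q(\beta q^2+9w)/2=-3wf-q^3/2$, or
\be
\frac{d}{d\nu}\left(e^{3w\nu}f\right)=-\tfrac12\,e^{3w\nu}q^3\,.
\label{df}
\ee
This derivative is continuous down to $\nu=0$. Along any history the
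function $V=e^{3w\nu-\sigma}f(q(\nu))$ then satisfies
\be
-\frac{dV}{dN}=e^{3w\nu-\sigma}
\left[\Omega f(q)-\tfrac12(1-\Omega)q^3\right],
\label{dV}
\ee
and $V\to0$ as $N\to\infty$. For any number $k$ one has the algebraic
identity
\be
\Omega^{3/2}=\Omega f(k)-\tfrac12(1-\Omega)k^3
+\tfrac12\big(\sqrt\Omega-k\big)^2\big(2\sqrt\Omega+k\big)\,.
\label{identity}
\ee
Inserting it in Eq.~(\ref{F}) with $k=q(\nu)$ and using Eq.~(\ref{dV}), we
get
\be
F=V(0)+\frac12\int_0^\infty e^{3w\nu-\sigma}
\big(\sqrt\Omega-q\big)^2\big(2\sqrt\Omega+q\big)\,dN\,.
\label{square}
\ee
The integral is non-negative. Hence every decay law obeys
\be
F\ \ge\ F_{\rm min}(w,\Nreh)=\frac{3-q_I^2}{2}
\left[1-\kappa(1-q_I^2)\right]^{1/(2\kappa)}\,,\qquad q_I=q(\Nreh)\,.
\label{Fmin}
\ee
The formula includes $w=0$, where $\kappa=1$ and $F_{\rm min}=f(q_I)$.

It remains to show that a physical history makes the integral in
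Eq.~(\ref{square}) vanish. Let an initial burst set $\Omega=q_I^2$, and
let
\be
\frac{d\Omega}{dN}=\frac23\,\Omega\,(\beta\Omega+9w)
\label{arc}
\ee
until $\Omega=1$, which takes a finite number of e-folds. Afterwards
$\Omega=1$ and $Q=0$. Changing the variable from $N$ to $x=\sqrt\Omega$ in
the definition of $\nu$ reproduces Eq.~(\ref{qdef}). Thus
$\sqrt\Omega=q(\nu)$ throughout, and $\nu(0)$ has the prescribed value.
By Eq.~(\ref{flow}) the energy transfer needed while $\Omega<1$ is
\be
Q=H\rho_r\left(1+3w-\tfrac13\beta\Omega\right)>0\,.
\ee
The history is therefore allowed, and Eq.~(\ref{Fmin}) is the exact
minimum.

By Eq.~(\ref{df}), $F_{\rm min}$ decreases strictly with $\Nreh$. Letting
$\Nreh\to\infty$, so that $q_I\to0$, we obtain for $w>0$
\be
F>F_w=\tfrac32\,(1-\kappa)^{1/(2\kappa)}\,.
\label{Fw}
\ee
This is Eq.~(\ref{mainw}), and the constant cannot be increased. It rises
with $w$ and equals $3/(2\sqrt e)\simeq0.91$ for a quartic potential,
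$w=1/3$. Other values are given in Table~\ref{table}.

\subsection{The least abundance for a given maximum temperature}
The constant $F_w$ vanishes as $w\to0$. For a pressureless inflaton we
therefore look for the best bound at a given $\theta=\Tmax/\Treh$, where
$\Tmax$ is the supremum of $T$ over the history. The scale of inflation is
left free. We set $w=0$ in this subsection.

Define $r=(\pi^2/30)g_*\Tmax^4/\rho$. By Eq.~(\ref{rho}),
\be
\Omega\le r=\theta^4e^{4\sigma-3\nu}\,,\qquad
\frac{d\ln r}{dN}=3+\Omega\,.
\label{r}
\ee
It follows that
\be
\frac{d}{dN}\left[e^{-\sigma}(3+r)\right]=3e^{-\sigma}(r-\Omega)\ge0\,,
\qquad\hbox{and so}\qquad r>3(e^\sigma-1)\,.
\label{rbound}
\ee
Initially $0<r\le1$, and $r$ grows without limit. When $r=1$,
Eq.~(\ref{rbound}) gives $e^\sigma<4/3$, and Eq.~(\ref{r}) then shows that
every history has $\theta>3/4$.

We next construct a reference history, denoted by a star, which starts at
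infinite density. It stays at $T=\Tmax$ until $\Omega$ reaches a value
$p^2$, and then follows Eq.~(\ref{arc}) until $\Omega=1$. In the first
stage $\Omega=r$ and $e^{-\sigma}(3+r)=3$. Hence
\be
\Omega_*(\sigma)=
\begin{cases}
3(e^\sigma-1)\,, & 0\le\sigma\le\sigma_1=\ln(1+p^2/3)\,,\\
p^2e^{2(\sigma-\sigma_1)/3}\,, & \sigma_1\le\sigma\le\sigma_2=\sigma_1-3\ln p\,,\\
1\,, & \sigma\ge\sigma_2\,.
\end{cases}
\label{star}
\ee
The first stage has $Q=4H\rho_r>0$. The later ones have
$0\le Q<4H\rho_r$, so the temperature falls. At $\sigma_1$ we have $r=p^2$,
while $\nu$ is given by Eq.~(\ref{q0}) with $q=p$. Eq.~(\ref{r}) then
yields
\be
\theta=\frac{3\,p^{11/4}}{3+p^2}\,
\exp\left[\frac98\left(\frac1{p^2}-1\right)\right].
\label{theta}
\ee
Since $d\ln\theta/dp=-3(9+p^2)(1-p^2)/[4p^3(3+p^2)]$, each $\theta>3/4$
corresponds to exactly one $p$ between 0 and 1. The first stage contributes
$\sqrt3\arctan(p/\sqrt3)-3p/(3+p^2)$ to the integral in
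Eq.~(\ref{upper}), and the other two contribute $e^{-\sigma_1}f(p)$. Their
sum is
\be
F_*(\theta)=\sqrt3\,\arctan\frac{p}{\sqrt3}
+\frac{3p\,(1-p^2)}{2(3+p^2)}\,.
\label{Fstar}
\ee

Now take any history with the same $\theta$. Once radiation is present
$\Omega$ stays positive, so $\nu$ is a function of $\sigma$ for
$\sigma>0$. We insert Eq.~(\ref{identity}) in Eq.~(\ref{F}) with
$k=\sqrt{\Omega_*(\sigma)}$ and drop the last term. Writing
$\mu(\sigma)=e^{-\sigma}k^3$, using $(1-\Omega)dN=-d\nu$ and integrating
by parts, we find
\be
F\ge\int_0^\infty e^{-\sigma}f(k)\,d\sigma
-\frac12\int_0^\infty\nu\,\frac{d\mu}{d\sigma}\,d\sigma\,.
\label{linear}
\ee
The boundary terms vanish because $\mu(0)=0$ and $\nu\to0$ at late times.
They also vanish for the reference history, where $\nu_*$ diverges only
logarithmically as $\sigma\to0$ while $\mu\propto\sigma^{3/2}$. For that
history Eq.~(\ref{linear}) is an equality. Subtracting,
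\be
F-F_*\ge\frac12\int_0^\infty(\nu_*-\nu)\,\frac{d\mu}{d\sigma}\,d\sigma\,.
\ee
For $\sigma<\sigma_1$, $\mu$ increases, and Eqs.~(\ref{r}) and
(\ref{rbound}) give $r>r_*$ and hence $\nu<\nu_*$. Between $\sigma_1$ and
$\sigma_2$, $\mu$ is constant. For $\sigma>\sigma_2$, $\mu$ decreases and
$\nu\ge0=\nu_*$. The integrand is thus nowhere negative, and
\be
F\ge F_*(\Tmax/\Treh)\,.
\ee
This completes the proof of Eq.~(\ref{main0}).

The lower bound is optimal. A history with finite $\rho_I$ can join the
reference history by an initial burst, and its $\theta$ and $F$ tend to
those of Eqs.~(\ref{theta}) and (\ref{Fstar}) as
$\rho_I/\Tmax^4\to\infty$. In the same limit the upper bound $F=1$ is
approached for every $\theta\ge1$. An initial burst then reaches $\Tmax$
with a vanishing fraction of the energy, and the rest can be released
suddenly at a later time.

Differentiating Eqs.~(\ref{theta}) and (\ref{Fstar}), and expanding them
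for small $p$, we get
\be
\frac{dF_*}{d\ln\theta}=-\frac{2p^3}{3+p^2}<0\,,\qquad
F_*\sim\frac{9}{\sqrt{32\ln\theta}}\quad(\theta\to\infty)\,.
\ee

\begin{table}[t]
\begin{center}
\setlength{\tabcolsep}{10pt}
\begin{tabular}{c|ccccc}
\hline\hline
$w$ & $0.1$ & $0.2$ & $1/3$ & $1/2$ & $1$\\
$F_w$ & $0.78$ & $0.86$ & $0.91$ & $0.94$ & $0.97$\\
\hline
$\Tmax/\Treh$ & $1$ & $10$ & $10^3$ & $10^6$ & $10^9$\\
$p$ & $0.713$ & $0.443$ & $0.317$ & $0.244$ & $0.207$\\
$F_*$ & $0.83$ & $0.60$ & $0.45$ & $0.36$ & $0.30$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\small\sf Optimal lower bounds on $F=\YG/Y_0(\Treh)$. The upper
rows give Eq.~(\ref{Fw}) for $w>0$. The lower rows give
Eqs.~(\ref{theta}) and (\ref{Fstar}) for $w=0$.}
\label{table}
\end{table}

\section{Discussion and comments}
\label{discussion}
Eq.~(\ref{upper}) explains the cancellation of $\Tmax$ found in
Ref.~\cite{RS}. For $w=0$ the comoving energy is
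$\rho R^3=\rho_IR_I^3e^{-\sigma}$. It decreases only through the work done
by the radiation pressure, and all of it is eventually spent in this way.
The number of gravitinos created per unit of work is a constant times
$\sqrt\Omega$, whatever the temperature. So the decay law can change the
total only through the average of $\sqrt\Omega$.

This argument is special to a pressureless inflaton. For $0<w\le1/3$ the
histories described below Eq.~(\ref{upper}) give
$F\to(\Tmax/\Treh)^{4w/(1+w)}$, and the abundance can grow as a power of
$\Tmax$.

Suppose that a sudden decay analysis gives the limit $\Treh\le T_0$. For
$w\ge1/3$, Eq.~(\ref{Fw}) shows that no decay law relaxes it by more than
$10\%$. For $w=0$ the limit is never strengthened by thermal production.
To see how far it can be relaxed we use
$\rho_I^{1/4}<1.6\times10^{16}\gev$~\cite{Planck}, which implies
\be
\Tmax<5.5\times10^{15}\gev\,.
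\label{Tcap}
\ee
Then $F>0.29$ for all $\Treh\ge10^6\gev$. If $T_0\ge10^6\gev$, the
condition $\Treh<3.5\,T_0$ is therefore necessary for every decay law.

Two of our simplifications are easily removed. First, the source in
Eq.~(\ref{boltzmann}) is positive. If $\alpha$ runs, the lower bounds on
$\YG$ therefore hold with its smallest value along the history and the
upper bounds with its largest. The gauge contribution to the helicity
$3/2$ states is $\alpha\simeq26.2\,[1-0.011\ln(T/10^{10}\gev)]$ in the fit
of Ref.~\cite{EGNOP}, which exceeds 22 in the range (\ref{Tcap}). Second,
$w$ may depend on time. If $\Treh$ is defined by
$RT\to\Rreh\Treh$ at late times, Eq.~(\ref{F}) holds with $w\nu$ replaced
by $\int_N^\infty w(1-\Omega)dN'$. Eqs.~(\ref{Fmin}) and (\ref{Fw}) then
apply with the smallest value of $w$.

{\bf Decay rates that do not decrease:}
A bound free of $\Tmax$ also exists for $w=0$ if $Q=\Gamma_\phi(t)\rho_\phi$
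with $\Gamma_\phi$ non-decreasing, and there is no radiation initially.
Let $\gamma=\Gamma_\phi/H$. Then $d\gamma/dN\ge(3+\Omega)\gamma/2$ and
$d\Omega/dN=(1-\Omega)(\gamma-\Omega)$. The difference
$\Delta=\gamma-5\Omega/2$ satisfies
\be
\frac{d\Delta}{dN}\ge(3\Omega-1)\Delta+5\Omega^2\,,\qquad\Delta(0)\ge0\,,
\ee
and so remains non-negative. Hence
$d\Omega/dN\ge\frac32\Omega(1-\Omega)$, which integrates to
$\Omega\ge1-e^{-3\sigma/2}$. Eq.~(\ref{upper}) now gives
\be
1\ge F\ge\int_0^1\sqrt{1-x^{3/2}}\;dx
=\tfrac23\,B\!\left(\tfrac23,\tfrac32\right)\simeq0.739\,,
\label{monotone}
\ee
where $B$ is the Euler beta function.

{\bf Comparison with earlier calculations:}
For a constant width and a long inflaton dominated era, the entropy
released is
$S_f\simeq1.83\,g_*^{1/4}\rho_IR_I^3/(\Gamma_\phi\mpl)^{1/2}$~\cite{ST,KT}.
In units of $T_\Gamma=g_*^{-1/4}(\Gamma_\phi\mpl)^{1/2}$ our reheat
temperature is then $\Treh\simeq0.73\,T_\Gamma$. The numerical abundance of
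Ref.~\cite{EGNOP} equals that of a sudden decay at
$t\simeq1.2/\Gamma_\phi$, which is $Y_0(0.58\,T_\Gamma)$. This corresponds
to $F\simeq0.79$, in agreement with Eq.~(\ref{monotone}).

The estimate of Ref.~\cite{RS} is $\frac43Y_0(0.55\,T_\Gamma)$, or
$F\simeq1.0$. Its factor $4/3$ refers to a lower reference temperature than
ours. At equal final entropy, a gradual decay of a pressureless inflaton
always gives fewer gravitinos than a sudden one.

{\bf Leptogenesis:}
Entropy released after leptogenesis dilutes baryons and gravitinos alike
(see, for example, Ref.~\cite{HK}). One might still hope that a suitable
decay law would favour the baryons while both are being produced. We can
limit this possibility for $w=0$.

Let $X$ be the comoving number of the lightest right-handed neutrinos and
sneutrinos, of mass $M_1$, and let $L$ be the comoving $B-L$ charge. We
use the standard one-flavour equations~\cite{BDP},
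\be
\dot X=-D\,(X-X_{\rm eq})\,,\qquad
\dot L=-\epsilon D\,(X-X_{\rm eq})-WL\,,
\label{lepto}
\ee
and neglect the effect of these particles on the expansion. Here $\epsilon$
is the CP asymmetry. We allow the equilibration rate $D$ and the washout
rate $W$ to be any non-negative functions of time. Initially $X=L=0$, and
$X\to0$ at late times.

With $P(t)=\exp(-\int_t^\infty W\,dt')$, the final charge is
$L_f=\epsilon\int P\,dX=-\epsilon\int X\,dP$. The function $P$ is
non-decreasing and lies between 0 and 1, and $X$ can grow only while
$X<X_{\rm eq}$. Therefore
\be
|L_f|\le|\epsilon|\sup X\le|\epsilon|\sup X_{\rm eq}\,.
\ee
For four states with Boltzmann statistics, and $z=M_1/T$,
\be
\frac{M_1X_{\rm eq}}{\rho_rR^3}=\frac{60}{\pi^4g_*}\,z^3K_2(z)
\le5.5\times10^{-3}\,,
\ee
since $z^3K_2(z)$ has its maximum, $2.04$, near $z=1.9$. By
Eqs.~(\ref{rho}) and (\ref{Sf}), $\rho_rR^3\le\frac34\Treh S_f$ at all
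times. Hence
\be
|Y_{B-L}|\le\frac34\,(5.5\times10^{-3})\,\frac{|\epsilon|}{M_1}\,\Treh\,.
\ee
For hierarchical right-handed neutrinos the bound of Davidson and
Ibarra~\cite{DI} is $|\epsilon|\le3M_1(m_3-m_1)/(8\pi v_u^2)$, where
$m_3-m_1\le0.05$~eV is the spread of the light neutrino masses and $v_u$
is the up-type Higgs expectation value. Thus $M_1$ cancels. With
$Y_B=\frac{8}{23}Y_{B-L}$ and $v_u\simeq174\gev$, the observed
$Y_B=8.7\times10^{-11}$ requires
\be
\Treh>3.0\times10^8\gev\,.
\ee
Eq.~(\ref{Tcap}) then gives $\theta<1.9\times10^7$ and so $F>0.33$.
Finally, from Eq.~(\ref{Y0}),
\be
\YG>Y_0(0.99\times10^8\gev)\simeq1.2\times10^{-15}\,\alpha
\simeq2.6\times10^{-14}\,\frac{\alpha}{22}\,.
\label{floor}
\ee
This holds for every decay law, every $M_1$ and every strength of the
washout. If nucleosynthesis~\cite{KKMT} demands a smaller abundance for a
given superparticle spectrum, no choice of $Q(t)$ can rescue this form of
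leptogenesis.

We do not claim that Eq.~(\ref{floor}) is optimal. For a constant width,
numerical studies require a reheat temperature of about
$2\times10^9\gev$~\cite{GNRRS}. Resonant or flavour enhanced CP
asymmetries, and inflaton decays directly into right-handed neutrinos, lie
outside the assumptions made here.

\section{Conclusion}
We have bounded the thermal gravitino abundance over all laws of energy
transfer from the inflaton to the plasma. For a pressureless inflaton a
sudden decay gives the largest abundance at fixed final entropy. The
smallest abundance at fixed $\Tmax/\Treh$ is approached by an isothermal
stage followed by the evolution of Eq.~(\ref{arc}), and is lower by a factor
of only $2.2$ when $\Tmax=10^3\,\Treh$. For an inflaton with positive
pressure the abundance always exceeds the fraction (\ref{mainw}) of the
sudden decay value. The gravitino limit on the reheat temperature can thus
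be relaxed only modestly by changing the decay law. For a pressureless
inflaton, standard thermal leptogenesis is always accompanied by
$\YG>2\times10^{-14}$.

\end{document}
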